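\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\sn}{\par\smallskip\noindent}
\newcommand{\mn}{\par\medskip\noindent}
\newcommand{\KF}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LF}{\mathbb{L}}
\newcommand{\HF}{\mathbb{H}}
\newcommand{\kf}{\mathbf{k}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\supp}{supp}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\title{A short proof of the extension theorem for towers of complements
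and truncation closed embeddings%
\footnote{Mathematics Subject Classification: Primary: 12J10, 13A18;
Secondary: 12F05, 12F20.
{\it Key words:} generalized power series, truncation, tower of
complements, immediate extension, Kaplansky field.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fornasiero, F.-V.~Kuhlmann and S.~Kuhlmann proved that the truncation
closed embeddings of a valued field in a power series field
$\kf((G,f))$ correspond to its towers of complements, that every tower
extends to some maximal immediate algebraic extension and to some
maximal immediate extension, and that algebraically maximal Kaplansky
fields of equal characteristic have towers. We give a short proof of
these results. One identity for polynomials, obtained by induction on the
degree, handles algebraic and transcendental extensions in all
characteristics. The proof of the extension theorem needs no
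Henselizations, additive polynomials or pseudo Cauchy sequences.
\end{abstract}

\section{Introduction}

To show that real closed fields have integer parts, Mourgues and Ressayre
\cite{MR} embedded them in fields of generalized power series in such a
way that the image contains all truncations of its elements. Fornasiero
\cite{F} obtained such {\bf truncation closed embeddings} for Henselian
fields of residue characteristic~$0$, and indicated an analogue for
algebraically maximal Kaplansky fields of positive characteristic.
(Definitions are collected in Section~\ref{prelim}.)

\mn
{\it Except in Fact~\ref{kap} and Corollary~\ref{sections}, every valued
field below has the characteristic of its residue field $\kf$, contains
$\kf$, and comes with a section $t$ of its value group~$G$.}

\mn
The general theory is due to Fornasiero, F.-V.~Kuhlmann and S.~Kuhlmann
\cite{FKK}, and has three parts. First, truncation closed embeddings are
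in bijection with {\bf towers of complements}, which are compatible
families of complements to the fractional ideals of the valuation ring
(Theorem~\ref{embedding}). Second, a tower on an arbitrary field extends
to at least one maximal immediate algebraic extension and to at least one
maximal immediate extension (Theorem~\ref{extension}). This is the main
theorem, and most of the work in \cite{FKK} goes into it. Third, every
algebraically maximal Kaplansky field has a tower, for any prescribed
sections with a factor set (Theorem~\ref{existence}). We prove all three
parts without assuming any earlier result on truncation.

\mn
The difficulty lies in the algebraic extensions. In \cite{FKK} one adjoins
a root of a minimal polynomial of a pseudo Cauchy sequence, and the
resulting family of complements is multiplicative only if the
coefficients of that polynomial satisfy certain bounds. A suitable
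polynomial is then produced in two different ways. Inside the
Henselization one uses results on the approximation of Henselian
elements. Beyond it one uses Pop's theorem that minimal immediate
algebraic extensions are generated by roots of polynomials that are
additive up to a constant.

\mn
In Section~\ref{building} no polynomial has to be found. Let $\KF$ be a
truncation closed field of series, and let $b\notin\KF$ lie in an
immediate extension. The approximations to $b$ from $\KF$ fit together
into a series $a\notin\KF$ whose proper truncations lie in $\KF$, and
$\KF(a)$ is again truncation closed. We show (Proposition~\ref{key}) that
\[
v(P(b))=v(P(a))\qquad\text{for all }P\in\KF[X]\text{ with }
\deg P<[\KF(a):\KF].
\]
So $a$ is algebraic whenever $b$ is, and the extension theorem follows by
Zorn's Lemma. The displayed equality and the truncation closedness of
$\KF[a]$ are both read off from the same identity (Lemma~\ref{split}).
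The only result quoted for the first two theorems is that generalized
power series form a valued field. For the third we use, as does
\cite{FKK}, the uniqueness of maximal extensions of Kaplansky fields.

\mn
Several ingredients are borrowed. The series $a$ is the development of
$b$ in the sense of \cite{MR}. The preservation of truncation closedness
under ring and field generation also goes back to that paper; see van den
Dries \cite[Theorem~1.1]{D1} for a general form. The induction in
Lemma~\ref{split} is adapted from \cite[Section~5.3]{FKK}. There it is
carried out under the hypothesis that polynomials of degree less than
$[\KF(a):\KF]$ have eventually constant value along a pseudo Cauchy
sequence for~$a$. The observation made here is that for a development no
such hypothesis is needed, since the induction itself controls these
values. This removes the step through the Henselization even in
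characteristic~$0$, where it is treated by a separate argument going back
to Delon (see \cite{MR}, \cite{F} and \cite[Theorem~1.2]{D1}).

\mn
Section~\ref{towers} is a condensed form of the argument in
\cite[Section~3]{FKK}. For trivial factor sets, van den Dries \cite{D2}
has recently given another characterization, by axioms for the truncation
operation; that paper does not address existence or extension. Finally,
we point out a difference of method. In \cite{FKK} towers are extended
inside the field, whereas we extend the associated embeddings. By
Theorem~\ref{embedding}, the statements obtained are the same.

\section{Preliminaries}\label{prelim}

\subsection{Cuts}
Let $G$ be an ordered Abelian group. We identify a {\bf cut} of $G$ with
its left set. Thus a cut is an initial segment of $G$, possibly
$\emptyset$ or $G$. For $\gamma\in G$ put
\[
\gamma^-:=\{\alpha\in G:\alpha<\gamma\},\qquad
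\gamma^+:=\{\alpha\in G:\alpha\le\gamma\}.
\]
The least cut containing a set $S\subseteq G$ is written $S^+$. The
{\bf sum} of two cuts is the cut
$\Gamma+\Lambda:=\{\gamma+\lambda:\gamma\in\Gamma,\ \lambda\in\Lambda\}$.

\subsection{Valued fields and power series}
Let $(\KF,v)$ be a valued field with value group $G$, valuation ring $\OO$
and maximal ideal $\MM$. To say that $\KF$ contains its residue field
means that a subfield $\kf\subseteq\OO$ with $\OO=\kf\oplus\MM$ has been
fixed. A {\bf section} is a family $(t^\gamma)_{\gamma\in G}$ in $\KF^*$
with $v(t^\gamma)=\gamma$, $t^0=1$ and $t^{-\gamma}=1/t^\gamma$. If
$x\neq0$ has value $\gamma$, then $v(x-ct^\gamma)>\gamma$ for exactly one
$c\in\kf^*$; we call $ct^\gamma$ the {\bf leading term} of~$x$. The
section {\bf has factor set $f$} if
\begin{equation}\label{factor}
t^\alpha t^\beta=f[\alpha,\beta]\,t^{\alpha+\beta}
\quad\text{with } f[\alpha,\beta]\in\kf^*
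\qquad(\alpha,\beta\in G).
\end{equation}

In that case we write $\HF:=\kf((G,f))$ for the set of formal sums
$s=\sum_\gamma s_\gamma t^\gamma$ over $\kf$ whose support
$\supp s:=\{\gamma:s_\gamma\ne0\}$ is well-ordered. With multiplication
governed by (\ref{factor}) and $v(s):=\min\supp s$, this is a valued field
with value group $G$ and residue field $\kf$ (see \cite{N}). We have
$\supp rs\subseteq\supp r+\supp s$. The series supported in a given
subgroup of $G$ also form a field, so $\supp s^{-1}$ lies in the group
generated by $\supp s$.

The {\bf truncation} of a formal sum $s$ at a cut $\Lambda$ is
$s|_\Lambda:=\sum_{\gamma\in\Lambda}s_\gamma t^\gamma$, and we abbreviate
$s|_{\gamma^-}$ to $s_{<\gamma}$. For $s\in\HF$, the truncations other
than $s$ are the $s_{<\gamma}$ with $\gamma\in\supp s$. They are called
{\bf proper}, and satisfy $v(s-s_{<\gamma})=\gamma$. The {\bf length} of
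$s$ is the order type of its support, so proper truncations are shorter
than~$s$. A subset of $\HF$ is {\bf truncation closed} if it contains all
truncations of its elements.

The $\kf$-span $\kf[G,f]$ of the $t^\gamma$ is the same valued ring in
$\KF$ as in $\HF$. We therefore regard its quotient field $\kf(G,f)$ as a
subfield of both. A {\bf truncation closed embedding} is an embedding of
valued fields $\KF\to\HF$ over $\kf(G,f)$ with truncation closed image.

\sn
An extension of valued fields is {\bf immediate} if it enlarges neither
the value group nor the residue field; we then use the same $\kf$ and $t$
for both fields. A field is {\bf (algebraically) maximal} if it has no
proper immediate (algebraic) extension. A {\bf maximal immediate
(algebraic) extension} is an immediate (algebraic) extension which is
(algebraically) maximal. Algebraically maximal fields are Henselian, and
the converse holds in residue characteristic~$0$ (see \cite{EP}).

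A {\bf Kaplansky field} is a valued field satisfying Hypothesis~A of
\cite{Kap}: either $\mathrm{char}\,\kf=0$, or $\mathrm{char}\,\kf=p>0$,
$G$ is $p$-divisible and every finite extension of $\kf$ has degree prime
to $p$ (see \cite{W} for this form of the condition). The following
classical result is used only in Section~\ref{kaplansky}.

\begin{fact}[{Krull \cite{Kr}; Kaplansky \cite[Theorem~5]{Kap}}]
\label{kap}
Every valued field has a maximal immediate extension. Any two maximal
immediate extensions of a Kaplansky field are isomorphic over it as
valued fields.
\end{fact}

\section{Towers of complements}\label{towers}

For a cut $\Lambda$, let $\OO[\Lambda]$ be the $\kf$-space of all
$x\in\KF$ whose value exceeds every element of $\Lambda$.

\begin{definition}
A {\bf tower of complements} for $\KF$ is a family $\cA$ of
$\kf$-subspaces $A[\Lambda]\subseteq\KF$, one for each cut $\Lambda$,
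satisfying:
\begin{enumerate}
\item[(C1)] $\KF=A[\Lambda]\oplus\OO[\Lambda]$;
\item[(C2)] $t^\gamma\in A[\gamma^+]$;
\item[(C3)] if $\Gamma\subseteq\Lambda$, then
$A[\Gamma]\subseteq A[\Lambda]$;
\item[(C4)] $A[\Gamma]\,A[\Lambda]\subseteq A[\Gamma+\Lambda]$.
\end{enumerate}
A tower $\cB$ for an immediate extension of $\KF$ {\bf extends} $\cA$ if
$B[\Lambda]\cap\KF=A[\Lambda]$ for all $\Lambda$.
\end{definition}

The definition in \cite{FKK} includes the converse of (C3). It is
automatic, since $t^\gamma\in A[\Gamma]\setminus A[\Lambda]$ for
$\gamma\in\Gamma\setminus\Lambda$. Also, {\it if a tower exists, then $t$
has a factor set}: the difference between $t^\alpha t^\beta$ and its
leading term lies in $A[(\alpha+\beta)^+]\cap\OO[(\alpha+\beta)^+]=\{0\}$.
Hence nothing is lost by assuming (\ref{factor}) from now on.

\begin{thm}\label{embedding}
The rule
\begin{equation}\label{rule}
A[\Lambda]=\{x\in\KF:\supp\varphi(x)\subseteq\Lambda\}
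\end{equation}
defines a bijection from the truncation closed embeddings
$\varphi:\KF\to\HF$ to the towers of complements $\cA$ for $\KF$. A tower
for an immediate extension of $\KF$ extends $\cA$ if and only if its
embedding extends~$\varphi$.
\end{thm}

\begin{proof}
For a truncation closed embedding, (\ref{rule}) clearly defines a tower.
To invert this assignment, let $\cA$ be any tower. Since
$\OO[\gamma^-]=\kf t^\gamma\oplus\OO[\gamma^+]$, we have
\begin{equation}\label{three}
\KF=A[\gamma^-]\oplus\kf t^\gamma\oplus\OO[\gamma^+].
\end{equation}
Let $x_\gamma t^\gamma$ be the middle component of $x\in\KF$, and consider
the formal sum $\cS x:=\sum_\gamma x_\gamma t^\gamma$. The map $\cS$ is
$\kf$-linear. For $x\ne0$, the sum $\cS x$ begins with the leading term of
$x$. Thus $\cS$ is injective and $v(x)=\min\supp\cS x$.

\sn
{\it Truncations.} By splitting $x$ at $\Lambda$ we mean writing
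$x=x'+x''$ with $x'\in A[\Lambda]$ and $x''\in\OO[\Lambda]$. Then
$x'\in A[\gamma^-]$ for $\gamma\notin\Lambda$, and $x''\in\OO[\gamma^+]$
for $\gamma\in\Lambda$. Hence
\[
\cS x'=(\cS x)|_\Lambda .
\]
So the image of $\cS$ is closed under truncation, and (\ref{rule}) holds
for $\varphi=\cS$ by injectivity. In particular $\cS t^\gamma=t^\gamma$,
by (C2).

\sn
{\it Supports are well-ordered.} Let
$\emptyset\ne T\subseteq\supp\cS x$, and split $x$ at the cut $\Lambda$ of
all strict lower bounds of $T$. Then $T\subseteq\supp\cS x''$, so $v(x'')$
is a lower bound of $T$. As $v(x'')\notin\Lambda$, it is the least element
of $T$.

\sn
{\it Products.} The map $D(x,y):=\cS(xy)-\cS x\,\cS y$ is additive in each
variable. For $x,y\neq0$, the series $\cS(xy)$ and $\cS x\,\cS y$ have the
same leading term, so
\begin{equation}\label{defect}
v(D(x,y))>v(x)+v(y).
\end{equation}
Suppose that $D(x,y)\ne0$, with the pair of lengths of $\cS x$ and $\cS y$
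lexicographically least. By (\ref{rule}) and (C4), the support of $D(x,y)$
lies in $(\supp\cS x)^++(\supp\cS y)^+$. Hence $v(D(x,y))\le\alpha+\beta$
for some $\alpha\in\supp\cS x$ and $\beta\in\supp\cS y$. Split $x$ at
$\alpha^-$ and $y$ at $\beta^-$. By minimality, $D$ vanishes at $(x',y)$,
$(x,y')$ and $(x',y')$. So $D(x,y)=D(x'',y'')$, which has value greater
than $\alpha+\beta$ by (\ref{defect}). This contradiction shows that
$D=0$.

\sn
Thus $\cS$ is a truncation closed embedding that induces $\cA$. If $\cA$
is induced by $\varphi$, then the components of $x$ in (\ref{three}) are
the preimages of the parts of $\varphi(x)$ below, at and above $\gamma$,
so $\cS=\varphi$. Finally, an extension of embeddings gives an extension
of towers by (\ref{rule}), and the converse follows from the uniqueness of
the components in~(\ref{three}).
\end{proof}

\section{Building towers of complements}\label{building}

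In this section all subrings and subfields of $\HF$ are understood to
contain the truncation closed ring $\kf[G,f]$. A union of truncation
closed sets is truncation closed, which justifies the applications of
Zorn's Lemma below.

\subsection{The basic identity}

\begin{lemma}\label{split}
Let $R$ be a truncation closed subring of $\HF$, and let $0\ne a\in\HF$
have all its proper truncations in $R$. Given $\delta\in G$, every
$P\in R[X]$ of degree at most $n$ can be written as
\begin{equation}\label{identity}
P=Q+\sum_{i=0}^{n}c_i\,(X-a_{<\gamma_i})^i,
\end{equation}
where $c_i\in R$, $\gamma_i\in\supp a$ and $v(c_i)+i\gamma_i\ge\delta$,
and where $Q\in R[X]$ has degree at most $n$ and satisfies
$Q(a)=P(a)_{<\delta}$. In particular, $R[a]$ is truncation closed.
\end{lemma}

\begin{proof}
At $X=a$, the sum in (\ref{identity}) has value at least $\delta$. So the
condition $Q(a)=P(a)_{<\delta}$ may be replaced by
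$\supp Q(a)\subseteq\delta^-$. We use induction on $n$, starting from
$n=-1$ and $P=0$.

Let $n\ge0$, and let $c$ be the coefficient of $X^n$ in $P$. Consider the
cut
\[
\Lambda:=\{\alpha\in G:\ \alpha+n\gamma<\delta
\text{ for all }\gamma\in\supp a\},
\]
and put $c':=c|_\Lambda$ and $c_n:=c-c'$. Both lie in $R$. Each element of
$\supp a^n$ is at most $n\gamma$ for some $\gamma\in\supp a$, and
therefore $\supp(c'a^n)\subseteq\delta^-$. Since $v(c_n)\notin\Lambda$,
there is $\gamma_n\in\supp a$ with $v(c_n)+n\gamma_n\ge\delta$. The
polynomial
\[
P-c'X^n-c_n(X-a_{<\gamma_n})^n\in R[X]
\]
has degree less than $n$. Apply the induction hypothesis to it, and add
$c'X^n$ to the resulting~$Q$.
\end{proof}

\subsection{Passing to quotient fields}

\begin{lemma}\label{quot}
The quotient field of a truncation closed subring $R$ of $\HF$ is
truncation closed. In particular, $\kf(G,f)$ is truncation closed.
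\end{lemma}

\begin{proof}
We may assume that $R$ is maximal among the truncation closed subrings of
its quotient field. Suppose that $R$ is not a field, and take a non-unit
$c\neq0$ of least length. After multiplying by $t^{-v(c)}$, we have
$v(c)=0$. Since $c\notin\kf$, its support contains positive elements.

Let $\delta\in\supp c^{-1}$. As $\delta$ lies in the group generated by
$\supp c$, we have $\delta\le n\gamma$ for some $n\ge1$ and some positive
$\gamma\in\supp c$. The truncation $u:=c_{<\gamma}$ is non-zero and
shorter than $c$, hence a unit of $R$. So $\varepsilon:=1-c/u$ lies in
$R$. It has value $\gamma$, and
\[
c^{-1}=u^{-1}(1+\varepsilon+\dots+\varepsilon^{n-1})
+c^{-1}\varepsilon^n .
\]
The first summand lies in $R$ and the second has value $n\gamma\ge\delta$,
so $(c^{-1})_{<\delta}\in R$. By Lemma~\ref{split}, $R[c^{-1}]$ is
truncation closed, contrary to the maximality of~$R$.
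\end{proof}

\subsection{Passing to immediate extensions}

In the next two statements, $\KF$ is a truncation closed subfield of
$\HF$, and $b\notin\KF$ is an element of some immediate extension of
$\KF$. That extension is not assumed to lie in $\HF$.

\begin{lemma}\label{develop}
There is $a\in\HF\setminus\KF$ such that
\begin{equation}\label{approx}
a_{<\gamma}\in\KF\quad\text{and}\quad v(b-a_{<\gamma})\ge\gamma
\qquad\text{for all }\gamma\in\supp a .
\end{equation}
\end{lemma}

\begin{proof}
For $c\in\KF$ put $\delta_c:=v(b-c)\in G$. Any $c,d\in\KF$ have the same
coefficients below $\min\{\delta_c,\delta_d\}$, by the ultrametric
inequality. So we can define a formal sum $a$ whose coefficient at
$\gamma$ is that of any $c\in\KF$ with $\delta_c>\gamma$, and is $0$ if
there is no such $c$.

Given $\gamma\in\supp a$, choose $c$ with $\delta_c>\gamma$. Then
$a_{<\gamma}=c_{<\gamma}\in\KF$, and
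$b-a_{<\gamma}=(b-c)+(c-c_{<\gamma})$ has value at least $\gamma$. This
proves (\ref{approx}). It also shows that the predecessors of each element
of $\supp a$ form a well-ordered set, whence $a\in\HF$.

Suppose that $a\in\KF$. Adding the leading term of $b-a$ to $a$, we get
$c\in\KF$ with $v(a-c)=\delta_a<\delta_c$. But $a$ and $c$ have the same
coefficients below $\delta_c$ by construction.
\end{proof}

For $\KF=\HF$ no such $a$ can exist. We thus recover the well-known fact
that {\it $\HF$ is maximal}.

\begin{proposition}\label{key}
Let $a$ be as in Lemma~\ref{develop}. Then $\KF(a)$ is truncation closed,
and
\[
v(P(b))=v(P(a))\qquad\text{for all }P\in\KF[X]\text{ with }
\deg P<[\KF(a):\KF].
\]
Consequently, either $a$ is algebraic over $\KF$, or $a$ and $b$ are both
transcendental over $\KF$ and $b\mapsto a$ defines an isomorphism of
valued fields $\KF(b)\to\KF(a)$ over~$\KF$.
\end{proposition}

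\begin{proof}
The first assertion follows from Lemmas~\ref{split} and~\ref{quot}.

Let $P\neq0$ have degree $n<[\KF(a):\KF]$, so that $P(a)\ne0$. Write $P$
as in (\ref{identity}), with $\delta:=v(P(a))$. Then
$Q(a)=P(a)_{<\delta}=0$. Since $\deg Q\le n$, this forces $Q=0$.
Substituting $b$ in (\ref{identity}) and using (\ref{approx}), we obtain
\[
v(P(b))\ \ge\ \min_i\,\bigl(v(c_i)+i\gamma_i\bigr)\ \ge\ v(P(a)).
\]
The inequality $v(P(b))\ge v(P(a))$ is trivial for $P=0$, so it holds for
all polynomials of degree less than $[\KF(a):\KF]$. Apply it to $P-m$,
where $m\in\KF$ is the leading term of the series $P(a)$:
\[
v(P(b)-m)\ \ge\ v(P(a)-m)\ >\ v(m).
\]
Hence $v(P(b))=v(m)=v(P(a))$.

If $a$ is transcendental, this equality holds for every non-zero $P$. Then
$P(b)\ne0$, so $b$ is transcendental too, and the field isomorphism
$\KF(b)\to\KF(a)$ preserves values.
\end{proof}

The algebraic case does not assert that $a$ and $b$ are conjugate, as the
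following example from \cite[Section~5.4]{FKK} illustrates.

\begin{example}
Let $\kf$ be the perfect hull of $\FF_p(y)$, and $\KF$ the perfect hull of
$\kf(t)$ with the $t$-adic valuation. A root $b$ of $X^p-X-t^{-1}-y$
generates an immediate extension, to which the tower of $\KF$ does not
extend. Lemma~\ref{develop} replaces $b$ by
$a=\sum_{i\ge1}t^{-1/p^i}$, a root of $X^p-X-t^{-1}$.
\end{example}

We now obtain the main theorem, in every characteristic.

\begin{thm}\label{extension}
Let $\KF$ be a valued field with a tower of complements $\cA$. Then $\cA$
extends to a tower for some maximal immediate algebraic extension of
$\KF$, and to a tower for some maximal immediate extension of $\KF$. The
same holds for truncation closed embeddings in place of towers.

If $\KF$ is identified with a subfield of $\HF$ by the embedding
associated with $\cA$, one can take the relative algebraic closure of
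$\KF$ in $\HF$, and $\HF$ itself.
\end{thm}

\begin{proof}
By Theorem~\ref{embedding} we may assume that $\KF$ is a truncation closed
subfield of $\HF$, and then $\cA$ extends to every truncation closed field
between $\KF$ and $\HF$. One such field is $\HF$, which is a maximal
immediate extension of~$\KF$.

Let $\LF$ be maximal among those truncation closed fields between $\KF$
and $\HF$ that are algebraic over $\KF$. Suppose that some $b\notin\LF$
lies in an immediate algebraic extension of $\LF$. Lemma~\ref{develop} and
Proposition~\ref{key}, applied to $\LF$, give $a\in\HF\setminus\LF$ which
is algebraic over $\LF$ and such that $\LF(a)$ is truncation closed. This
contradicts the choice of $\LF$. So $\LF$ is a maximal immediate algebraic
extension of $\KF$. As $\HF/\LF$ is immediate, $\LF$ is relatively
algebraically closed in~$\HF$.
\end{proof}

\subsection{The case of Kaplansky fields}\label{kaplansky}

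\begin{thm}\label{existence}
Let $\FF$ be an algebraically maximal Kaplansky field, for instance a
Henselian field of residue characteristic~$0$. Suppose that $\FF$ contains
its residue field $\kf$, and that a section $t$ with factor set $f$ is
given. Then $\FF$ has a truncation closed embedding in $\kf((G,f))$, and a
tower of complements, with respect to these $\kf$ and~$t$.
\end{thm}

\begin{proof}
By Lemma~\ref{quot}, the inclusion of $\kf(G,f)$ in $\HF$ is truncation
closed. By Zorn's Lemma, it extends to a truncation closed embedding
$\varphi$ of a subfield $\KF\subseteq\FF$ which has no truncation closed
extension to a larger subfield of $\FF$. Identify $\KF$ with
$\varphi(\KF)$. Then $\KF$ is a Kaplansky field, $\HF$ is a maximal
immediate extension of it, and so is every maximal immediate extension of
$\FF$. By Fact~\ref{kap} we may therefore assume that
$\KF\subseteq\FF\subseteq\HF$.

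Suppose that $b\in\FF\setminus\KF$, and take $a$ as in
Proposition~\ref{key}. If $a$ is algebraic over $\KF$, then $\FF(a)/\FF$
is immediate and algebraic. So $a\in\FF$, and the inclusion of $\KF(a)$ in
$\HF$ extends $\varphi$. Otherwise the isomorphism $\KF(b)\to\KF(a)$
extends $\varphi$. In both cases we have a proper extension with
truncation closed image, which is impossible. Hence $\KF=\FF$, and
Theorem~\ref{embedding} supplies the tower.
\end{proof}

The required sections always exist, by a standard argument which we
include for completeness.

\begin{corollary}\label{sections}
Let $\FF$ be an algebraically maximal Kaplansky field with value group $G$
and residue field $\kf$, where $\mathrm{char}\,\FF=\mathrm{char}\,\kf$.
Then $\FF$ has a truncation closed embedding in $\kf((G,f))$ for some
factor set $f$. If $\FF$ is algebraically closed, one can take $f=1$.
\end{corollary}

\begin{proof}
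The field $\FF$ is Henselian. It is also perfect, because in
characteristic $p$ Hypothesis~A makes $\FF^{1/p}/\FF$ immediate. Take a
maximal subfield of $\OO$; it is perfect too. The residue field is
algebraic over it, since a lift of a transcendental element could be
adjoined, and then equal to it by Hensel's Lemma. So we may assume that
$\kf\subseteq\FF$.

The group $1+\MM$ is divisible, as $\FF$ is Henselian and perfect. It is
isomorphic to the kernel of $v:\FF^*/\kf^*\to G$, so this map has a right
inverse which is a homomorphism. Choose representatives $t^\gamma$ of its
values for $\gamma>0$, and put $t^0:=1$ and $t^{-\gamma}:=1/t^\gamma$. This
section has a factor set. If $\FF$ is algebraically closed, then $\OO^*$
is divisible, so $v:\FF^*\to G$ splits and we can take $f=1$. Now apply
Theorem~\ref{existence}.
\end{proof}

\end{document}
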